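# Listing all events of bounded size around an energy minimum: a complete activation-relaxation technique with linear cost

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a version of the activation-relaxation technique (ART) that is provably complete for events of bounded size. The system consists of $N$ atoms with smooth finite-range interactions, arbitrary disorder and unscreened elasticity. The size $R$ of an event is the root-sum-square of the distances the atoms travel between the saddle-point and the minimum. We prove that a minimum is connected to at most $Ne^{CR^2}$ uniformly non-degenerate saddle-points of size at most $R$, with $C$ independent of $N$. A deterministic algorithm finds all of them, to any fixed accuracy, in $Ne^{O(R^2)}$ operations. The localization of events is derived and not assumed. An explicit model shows that both bounds are optimal up to the constant in the exponent.

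## I. Introduction

At low temperature, a disordered solid evolves by rare jumps between minima of its energy landscape. Molecular dynamics spends nearly all its effort on the vibrations between these jumps. Kinetic Monte Carlo avoids that cost, but it needs a catalogue of the saddle-points through which the current minimum can be left. A saddle-point missing from the catalogue is a mechanism missing from the dynamics.

The activation-relaxation technique of Barkema and Mousseau [1,2] finds such saddle-points without prior knowledge of the mechanisms. In their detailed account, Mousseau and Barkema pointed out that they knew of no framework for obtaining all the saddle-points around a minimum [2]. The difficulty persists. The recent ART-based code pyKMC takes the localization of events as a postulate, and its authors state that they cannot guarantee that every connected saddle-point has been found [3]. Even the number of saddle-points to look for is known only heuristically. Doye and Wales argued that it grows linearly with $N$, by assuming that rearrangements are confined to independent subsystems [4].

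In this paper we prove the linear law and give a search with a completeness guarantee, for all events of bounded size that are not close to degenerate. A trial of the method has two steps:

i) the **selection** of a pattern, which is a coarse guess of the strain on the strongly deformed atoms;

ii) the **activation**, which moves the configuration away from the minimum along a modified force adapted to that pattern.

We show that $Ne^{O(R^2)}$ patterns suffice, and that a correct pattern always leads to its saddle-point, at a cost independent of $N$.

Section II reviews existing searches and states the method and the results. Section III gives the implementation together with the proofs. Section IV presents a model that attains the bounds. The work is entirely analytical.

## II. The complete activation-relaxation technique

In its simplest form, the force followed by ART is
$$G=F-2\langle F,a\rangle a, \tag{1}$$
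where $F=-\nabla E$ and $a$ is a unit vector. Originally $a$ pointed away from the minimum [2]. ART nouveau [5] and the dimer method [6] use the direction of lowest curvature. These methods converge once they are close enough to a saddle-point [7,8], but Levitt and Ortner showed that such walkers can cycle and do not converge globally [9]. Neither kind of result says which saddle-points a set of searches will miss.

Completeness has been approached in two ways. Statistical estimators assess what a catalogue lacks, from assumptions on the sampling probabilities or from molecular dynamics data [10,11]. Branch-and-bound and interval methods do enclose every transition state [12,13], but they subdivide the full configuration space, at a worst-case cost exponential in $N$. The closest rigorous work on large systems is that of Braun, Duong and Ortner [14]. They control the limit $N\to\infty$ for one given saddle-point of a defect in a crystal. We adopt their type of energy and of stability condition, without the crystal.

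**The energy.** Take $N$ atoms in $d$ dimensions with a symmetric neighbour relation $j\sim i$. The neighbour graph is connected, and distances between atoms are measured in this graph. Each atom has at most $z$ neighbours, and at most $\nu r^d$ atoms lie within distance $r\ge1$ of it. We write $K[r]$ for the set of atoms within distance $r$ of a set $K$.

Let $u_i$ be the displacement of atom $i$ from a local minimum, and let $D_iu=(u_j-u_i)_{j\sim i}$ be the strain at $i$. Norms are Euclidean, so $\|Du\|^2=\sum_i|D_iu|^2\le4z\|u\|^2$. The energy is
$$E(u)=\sum_iV_i(D_iu),\qquad \|\nabla^2V_i(x)\|\le L,\qquad \|\nabla^2V_i(x)-\nabla^2V_i(y)\|\le L|x-y|. \tag{2}$$
The $V_i$ may all be different. A smooth many-body potential with a cut-off has this form as long as the atoms stay within the skin of the neighbour list and away from collisions.

Because $\nabla E(0)=0$, the linear terms of the $V_i$ sum to zero. We subtract them, and the constant terms, so that $V_i(0)=0$ and $\nabla V_i(0)=0$. The Hessian at the minimum satisfies $H_0\ge0$.

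**Events.** Let $s$ be a stationary point whose Hessian $H$ has exactly one negative eigenvalue $-\lambda$, with unit eigenvector $e$. We call $s$ an *event* if a steepest-descent trajectory $\dot u=-\nabla E(u)$ runs from $u(-\infty)=s$ to $u(+\infty)=0$. Along it, atom $i$ travels a distance $\ell_i=\int|\dot u_i|\,dt$. The *size* of the event is $(\sum_i\ell_i^2)^{1/2}$. If every atom moves monotonically along a line, this is the total atomic displacement $\|s\|$.

Fix $0<\mu\le L$. Below we fix a small strain $\delta\le1$ that depends only on $z,L,\mu$. The *core* of the event is
$$K=\{i:\ \sup_t|D_i(u(t)-s)|>\delta\}.$$
The event has *margin $\mu$ within range $\rho$* if $\lambda\ge\mu$ and
$$\langle Hv,v\rangle+2\lambda\langle e,v\rangle^2\ \ge\ \mu\|Dv\|^2\qquad\text{for all $v$ supported in }K[\rho]. \tag{3}$$

For $\rho=\infty$ this is, up to the value of $\mu$, the condition used in Ref. [14]. Its right side involves only the strain, so acoustic modes of arbitrarily low frequency are allowed. A finite $\rho$ also allows arbitrarily soft spots elsewhere in the sample, as one expects in a large glass.

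If the minimum is non-degenerate apart from translations, every non-degenerate event has finite size and positive margin, since its trajectory converges exponentially at both ends. Raising the size limit and lowering $\mu$ therefore reaches all such events.

**The modified force.** A *pattern* is a set $K$ together with strains $g_i$ that vanish for $i\notin K$. It *fits* an event if $K$ is the core and $|g_i-D_is|\le\delta$ for all $i$. Let $B_i=\nabla^2V_i(g_i)$, and let $\Pi_i$ be the nearest-point projection onto the ball of radius $\delta$ around $g_i$. We clip the anharmonic part of each site's stress outside this ball:
$$\sigma_i(x)=B_ix+\big[\nabla V_i(\Pi_ix)-B_i\Pi_ix\big],\qquad f(u)=-D^{T}\sigma(Du). \tag{4}$$
The activation starts at the minimum and follows Eq. (1), with $f$ in place of $F$ and a fixed direction $a$:
$$G=f-2\langle f,a\rangle a,\qquad u^{0}=0,\qquad u^{t+1}=u^t+hG(u^t),\qquad \bar u=\frac1T\sum_{t=0}^{T-1}u^t. \tag{5}$$

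**Results.** Throughout, $R\ge1$. The letter $\kappa$ denotes constants that depend only on $z,L,\mu$, and not on the choice of $\delta$. The letter $C$ denotes constants that may also depend on $\delta,d,\nu$. Both may change from line to line. Evaluating one $V_i$ with its first two derivatives counts as one operation, as does a step of real arithmetic.

**Theorem 1.** *At most $Ne^{CR^2}$ events have size at most $R$ and margin $\mu$ within infinite range.*

**Theorem 2.** *For $0<\epsilon\le\delta$, the algorithm of Sec. III uses at most $Ne^{CR^2}\epsilon^{-6d}$ operations. It returns a list of at most $Ne^{CR^2}$ configurations with the following properties.*

*(a) For every event of size at most $R$ with margin $\mu$ within a range $\rho\ge CR^2/\epsilon^2$, some entry $\bar u$ satisfies*
$$\sum_{i\in K[\rho/2]}|D_i(\bar u-s)|^2\le\epsilon^2. \tag{6}$$
*If $\rho=\infty$, the sum runs over all atoms, and the activation energy is correct to within $L\epsilon^2/2$.*

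*(b) At every entry the total force has norm at most $\kappa\epsilon$. The full Hessian there has one eigenvalue at most $-\mu/2$, and all its other eigenvalues are at least $-\kappa\epsilon$.*

**Theorem 3.** *There are constants $z,\nu,L,\mu$, depending only on $d$, with the following property. For every integer $k\ge1$ and arbitrarily large $N$, some energy of the form (2) has at least $N2^k/(4k)$ events of size $R=\sqrt k$ with margin $\mu$ within infinite range.*

## III. The implementation

The algorithm loops over patterns, computes a direction for each, runs Eq. (5), and tests the result. In the proofs, $s$ is an event of size at most $R$ with margin $\mu$ within range $\rho$. We put $A_i=\nabla^2V_i(D_is)$, so that $H=D^TAD$. We take $\delta\le\mu/(16zL)$, and reduce it a finite number of times below.

### A. Escaping the harmonic basin

Random initial displacements are replaced by a list of patterns. To keep this list short, we must know which cores can occur.

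Put $b_i^2=\sum_{j\sim i}(\ell_i+\ell_j)^2$. Then
$$|D_i(u(t)-s)|\le b_i\ \text{ for all }t,\qquad \sum_ib_i^2\le4zR^2. \tag{7}$$
Hence $|K|\le4zR^2/\delta^2$. Letting $t\to\infty$ in the definition of $K$ gives $|D_is|\le\delta$ outside the core. The core is not empty, since otherwise $H\ge H_0-4zL\delta$, contradicting $\lambda\ge\mu$.

This bound alone leaves $N^{O(R^2)}$ possible cores. The next lemma removes almost all of them. A remote part of the core sits in a well of its own, and can leave it only if enough energy flows in from outside.

Divide $K$ into *$r$-clusters* by joining atoms at distance at most $r$, and let $\mathcal N(r)$ be the number of clusters.

**Lemma 1.** *If $\rho\ge CR^2$, then $\mathcal N(r)\le1+CR^2/r$ for all $r\ge1$.*

*Proof.* For $r<2$, use the bound on $|K|$. Now let $2\le r\le\rho$ and $m=\lfloor r/2\rfloor$. For an $r$-cluster $\Gamma$, define
$$\chi_j=\max\{0,\,1-\mathrm{dist}(j,\Gamma)/m\},\qquad \beta_\Gamma=\sum_{i\in\Gamma[m]}b_i^2.$$
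The sets $\Gamma[m]$ are disjoint, so $\sum_\Gamma\beta_\Gamma\le4zR^2$.

Write $w=u(t)-s$, and consider the local energy
$$\Phi(t)=\sum_i\chi_i^2\big[V_i(D_iu)-V_i(D_is)-\nabla V_i(D_is)\cdot D_iw\big],\qquad \Phi(-\infty)=0.$$

We first bound $\Phi$ from above. Let $\tau_i=\nabla V_i(D_iu)-\nabla V_i(D_is)$, with components $\tau_{ij}$ for $j\sim i$. Then $|\tau_i|\le Lb_i$. Since $s$ is stationary, $\langle\nabla E(u),v\rangle=\sum_i\tau_i\cdot D_iv$ for all $v$. Taking $v_j=\chi_j^2\dot u_j$ gives
$$\dot\Phi=\sum_i\chi_i^2\,\tau_i\cdot D_i\dot u=-\sum_j\chi_j^2|\dot u_j|^2-\sum_{i\in\Gamma[m]}\sum_{j\sim i}(\chi_j^2-\chi_i^2)\,\tau_{ij}\cdot\dot u_j .$$
We drop the first term, use $|\chi_j^2-\chi_i^2|\le2/m$, and integrate in time. As $\sum_{j\sim i}\ell_j\le\sqrt z\,b_i$, we obtain at all times
$$\Phi\le2\sqrt z\,L\,\beta_\Gamma/m. \tag{8}$$

For a lower bound, take the first time at which $\max_{i\in\Gamma}|D_iw|=\delta$. Such a time exists because $\Gamma\subset K$. At that time $|D_iw|\le\delta$ throughout $\Gamma[m]$, which contains no other core atom. Put $X_i=\chi_iD_iw$, so that $\delta^2\le\|X\|^2\le\beta_\Gamma$. Taylor's formula and $L\delta\le\mu$ give
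$$\Phi\ge\tfrac12\langle AX,X\rangle-\tfrac{\mu}{6}\|X\|^2\ge\tfrac12\langle(A-\mu)X,X\rangle+\tfrac13\mu\delta^2 .$$
Let $y_\Gamma=\chi w$ at that time. Then $Dy_\Gamma=X+\eta$, where $\eta_{ij}=(\chi_j-\chi_i)w_j$. Since $|w_j|\le\ell_j$, we have $\|\eta\|^2\le\beta_\Gamma/m^2$. Define $Q(v)=\langle Hv,v\rangle-\mu\|Dv\|^2$. Using $\|A-\mu\|\le2L$, we find
$$\Phi\ge\tfrac13\mu\delta^2+\tfrac12Q(y_\Gamma)-3L\beta_\Gamma/m. \tag{9}$$

At most one cluster has $Q(y_\Gamma)<0$. Indeed, the strains $Dy_\Gamma$ of different clusters have disjoint supports. Two such clusters would therefore give a plane of vectors supported in $K[\rho]$ on which $Q$ is negative definite. That plane contains a nonzero vector orthogonal to $e$, which contradicts Eq. (3).

For every other cluster, Eqs. (8) and (9) give
$$\beta_\Gamma\ge\frac{m\mu\delta^2}{3L(3+2\sqrt z)}.$$
Summing over these clusters proves the claim for $r\le\rho$. If $\rho/R^2$ is large enough, the claim at $r=\rho$ forces $\mathcal N(\rho)=1$, which covers all larger $r$. ∎

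**Lemma 2.** *A family of at most $Ne^{CR^2}$ patterns, each with $|K|\le CR^2$, can be generated from the neighbour graph in $Ne^{CR^2}$ operations, such that every event covered by Lemma 1 is fitted by one of them.*

*Proof.* Take a minimum spanning tree of the core, with the distances between its atoms as edge lengths $r_1,r_2,\dots$. Exactly $\mathcal N(r)-1$ of its edges are longer than $r$. Lemma 1 therefore gives
$$\sum_l\ln r_l=\int_1^\infty\frac{\mathcal N(r)-1}{r}\,dr\le CR^2. \tag{10}$$
The core is thus produced by the following choices.

1. Choose a root atom, in $N$ ways.
2. Choose a rooted plane tree with at most $CR^2$ vertices. There are at most $4^k$ such trees with $k$ vertices.
3. Choose for each edge an integer $p_l\ge0$, with $\sum_lp_l\le CR^2$. There are at most $e^{CR^2}$ choices. By Eq. (10), $p_l=\lceil\log_2r_l\rceil$ is one of them.
4. Place each vertex within distance $2^{p_l}$ of its parent. There are at most $\prod_l\nu2^{dp_l}\le e^{CR^2}$ choices.

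On the core, round each component of $D_is$ to a multiple of $\delta/\sqrt{dz}$. This gives a fitting pattern. It is described by at most $CR^2$ integers, whose squares sum to at most $CR^2$ by Eq. (7). Their absolute values then also sum to at most $CR^2$, which leaves $e^{CR^2}$ choices. All these choices can be enumerated directly. ∎

### B. Convergence to a saddle-point

The direction $a$ is computed once, by power iteration with the sparse matrix $M=D^TBD$. For each unit vector $q$ along one Cartesian coordinate of one atom in $K[1]$, set
$$q'=\Big(1-\frac{M}{4zL}\Big)^nq,\qquad a=-\frac{Mq'}{\|Mq'\|},\qquad n=\lceil C\ln2R\rceil. \tag{11}$$
A *trial* is a pattern together with a choice of $q$, and it is abandoned if $Mq'=0$. There are at most $Ne^{CR^2}$ trials.

**Lemma 3.** *If the pattern fits $s$, then for some $q$, and a suitable sign of $e$, we have $a=e+D^T\xi$ with $\|\xi\|\le\kappa\delta$.*

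*Proof.* We have $\|A_i-B_i\|\le L\delta$, so $\|M-H\|\le4zL\delta\le\mu/4$. Thus $M$ has one eigenvalue $-\lambda'\le-3\mu/4$, with unit eigenvector $e'$, and its other eigenvalues are at least $-\mu/4$. Moreover $\|(M+\lambda)e\|\le4zL\delta$, while $M+\lambda\ge3\mu/4$ on the complement of $e'$. Hence $\|e'-e\|\le\kappa\delta$ for a suitable sign.

The matrices $M$ and $H_0\ge0$ differ only in the site terms on $K$. Therefore
$$\tfrac34\mu\le-\langle Me',e'\rangle\le2L\sum_{i\in K}|D_ie'|^2\le8zL\sum_{j\in K[1]}|e'_j|^2 .$$
The set $K[1]$ carries at most $CR^2$ coordinates, so some $q$ has $|\langle q,e'\rangle|\ge1/(CR)$.

Each power step multiplies the component along $e'$ by at least $1+3\mu/(16zL)$. It multiplies the norm of the remainder by at most $1+\mu/(16zL)$. With $n$ as in Eq. (11), the vector $\hat q=q'/\|q'\|$ is therefore within $\kappa\delta$ of $e$, after a possible change of sign of $e$.

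Finally, $\lambda e=-D^TADe$ gives
$$-M\hat q=\lambda e+D^T\xi_0,\qquad \xi_0=ADe-BD\hat q,\qquad\|\xi_0\|\le\kappa\delta .$$
So $\gamma=\|M\hat q\|$ is within $\kappa\delta$ of $\lambda$, and $\gamma\ge\mu/2$ for small $\delta$. We get $a-e=(\lambda/\gamma-1)e+D^T\xi_0/\gamma$. Substituting $e=-D^TADe/\lambda$ on the right proves the claim. ∎

We call such a trial *correct* for $s$. The form $D^T\xi$ of the error matters, because it keeps the error in $a$ from coupling strongly to long-wavelength modes.

**Lemma 4.** *In a correct trial, every $v$ supported in $K[\rho]$, however large, satisfies*
$$\langle G(s+v),v\rangle\le-\tfrac12\mu\|Dv\|^2,\qquad\|G(s+v)\|\le6\sqrt z\,L\|Dv\|. \tag{12}$$

*Proof.* The pattern fits, so $\Pi_iD_is=D_is$ and $f(s)=-\nabla E(s)=0$. On the ball around $g_i$, the map $x\mapsto\nabla V_i(x)-B_ix$ has Lipschitz constant at most $L\delta$. Since $\Pi_i$ does not increase distances, the bracket in Eq. (4) has the same Lipschitz bound everywhere. Consequently
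$$f(s+v)=-D^T(ADv+\zeta),\qquad\|\zeta\|\le2L\delta\|Dv\|.$$
Write $P_a=1-2aa^T$. This is an isometry and $G=P_af$, which gives the second inequality.

For the first, note that
$$|\langle e,v\rangle|=\frac{|\langle ADe,Dv\rangle|}{\lambda}\le\kappa\|Dv\|,\qquad|\langle a-e,v\rangle|\le\kappa\delta\|Dv\|,\qquad\|a-e\|\le\kappa\delta .$$
These imply $\|DP_ev\|\le\kappa\|Dv\|$ and $\|P_av-P_ev\|\le\kappa\delta\|Dv\|$. Therefore
$$-\langle G(s+v),v\rangle=\langle ADv+\zeta,\,DP_av\rangle\ge\langle Hv,P_ev\rangle-\kappa\delta\|Dv\|^2 .$$
The term $\langle Hv,P_ev\rangle$ is the left side of Eq. (3). Choosing $\kappa\delta\le\mu/2$ completes the proof. ∎

We now fix the parameters of Eq. (5):
$$h=\frac{\mu}{72zL^2},\qquad T=\Big\lceil\frac{2R^2}{h\mu\epsilon^2}\Big\rceil,\qquad r_0=2(n+T)+3,\qquad p=\lceil\epsilon^{-1/2}\rceil .$$
The force on an atom depends only on atoms within distance 2. Hence $a$ is supported in $K[2n+3]$. Since $\sigma_i(0)=0$ outside $K$, each step of Eq. (5) extends the support of the iterate by at most 2 beyond this set. All iterates are therefore supported in $K[r_0]$, and a trial never visits the rest of the sample.

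The condition on $\rho$ in Theorem 2 is chosen so that Lemma 1 applies and $\rho\ge2(r_0+p+2)$.

*Proof of Eq. (6).* Compare a correct trial with an auxiliary sequence $w^t$. In this sequence the atoms outside $K[\rho]$ are clamped at $s$, while those inside start from 0 and move by $hG(w^t)$. Then $v^t=w^t-s$ is supported in $K[\rho]$, and $\|v^0\|\le\|s\|\le R$. Lemma 4 gives
$$\|v^{t+1}\|^2\le\|v^t\|^2-\big(h\mu-36zL^2h^2\big)\|Dv^t\|^2=\|v^t\|^2-\tfrac12h\mu\|Dv^t\|^2 .$$
We sum over $t$ and use convexity, as is usual for monotone iterations [15]. The average $\bar w$ of the first $T$ iterates then satisfies
$$\|D(\bar w-s)\|^2\le\frac{2R^2}{h\mu T}\le\epsilon^2. \tag{13}$$

The clamping is not felt near the core. Suppose $u^t=w^t$ on $K[\rho-2t]$, as holds for $t=0$. Then $f(u^t)=f(w^t)$ on $K[\rho-2t-2]$. For $t<T$ this set contains the support of $a$, so the two values of $G$ also agree on it. By induction, $\bar u=\bar w$ on $K[\rho-2T]\supset K[\rho/2+1]$, and Eq. (6) follows.

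For $\rho=\infty$, stationarity of $s$ gives $|E(\bar u)-E(s)|\le\frac L2\|D(\bar u-s)\|^2\le L\epsilon^2/2$. ∎

*Proof of Theorem 1.* By Lemmas 2 and 3, every event in question has a correct trial. The iterates of a trial are defined without reference to $s$. For $\rho=\infty$, Eq. (13) shows that $D\bar u\to Ds$ as $T\to\infty$. Two events with the same correct trial thus differ by a translation. Steepest descent conserves $\sum_iu_i$, so this translation is zero. There are therefore no more events than trials. ∎

### C. Testing and relaxation

Most trials are not correct for any event, so their outcomes are screened with the true energy. Let $\bar H$ be the Hessian of $E$ at $\bar u$, and let $\Lambda=K[r_0+p+1]$. We keep $\bar u$ if three conditions hold:

1. $\|\nabla E(\bar u)\|\le2\sqrt z\,L\epsilon$;
2. $\langle\bar Ha,a\rangle\le-\mu/2$;
3. the restriction of $\bar H$ to $\Lambda$ has at most one eigenvalue below $-4zL\epsilon$.

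*Correct trials pass.* The force at $\bar u$ vanishes outside $K[r_0+2]$. On that set we compare it with $\nabla E(s)=0$, and Eq. (6) gives the first condition. For $v$ supported in $\Lambda$, Eq. (6) also gives
$$|\langle(\bar H-H)v,v\rangle|\le4zL\epsilon\|v\|^2.$$
The third condition follows because $H$ has only one negative eigenvalue. Since $\epsilon\le\delta$, Lemma 3 gives $\langle\bar Ha,a\rangle\le-\lambda+\kappa\delta$, which is the second condition for small $\delta$. This completes the proof of Theorem 2(a).

*Every entry satisfies Theorem 2(b).* Only the bound on the remaining eigenvalues of the full Hessian needs proof. We use the IMS localization formula [16]. Put
$$\theta_j=\tfrac\pi2\min\{1,\ \mathrm{dist}(j,K[r_0+2])/p\},\qquad v'=v\cos\theta,\qquad v''=v\sin\theta .$$
Then
$$\langle\bar Hv,v\rangle=\langle\bar Hv',v'\rangle+\langle\bar Hv'',v''\rangle+\sum_{j,l}\big[1-\cos(\theta_j-\theta_l)\big]\,v_j\cdot\bar H_{jl}v_l .$$
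The vector $v'$ is supported in $\Lambda$. By the third condition, the first term is at least $-4zL\epsilon\|v\|^2$ on a subspace of codimension at most one. The second term equals $\langle H_0v'',v''\rangle\ge0$, because $D_iv''=0$ wherever $D_i\bar u\ne0$. The blocks $\bar H_{jl}$ vanish beyond distance 2, so the last term is at most $\kappa p^{-2}\|v\|^2\le\kappa\epsilon\|v\|^2$ in absolute value. The min-max principle gives the claim.

*Cost.* A trial involves at most $CR^2(R^2/\epsilon^2)^d$ atoms. Each of its $n+T$ steps costs a constant per atom. The eigenvalue count can be done by symmetric elimination, at cubic cost. One trial therefore takes at most $CR^{6+6d}\epsilon^{-6d}$ operations. Multiplying by the number of trials completes the proof of Theorem 2. ∎

The relaxation proceeds as in ART: the configuration is displaced along $\pm a$ and the energy is minimized. This step is not included in the operation count. It is still needed, because the list can contain duplicates, as well as approximate saddle-points that do not lead back to the initial minimum.

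The trials can also be drawn uniformly at random. Each event of Theorem 2(a) is then found with probability at least $e^{-CR^2}/N$ per trial. A lower bound of this kind is what confidence estimates such as that of Ref. [10] have to assume.

## IV. Example: events in a chain of dominoes

We prove Theorem 3 with a chain in which each displaced element is held up by the preceding one. Choose three smooth even functions, each constant for large $|x|$:

- $\phi(x)=x^2/2$ near 0, with $\phi'>0$ on $(0,1)$, $\phi'(1)=0$ and $\phi''(1)=-1$;
- $\psi$ is nondecreasing for $x\ge0$, equal to 0 on $[0,\frac14]$ and to 1 on $[\frac12,\infty)$;
- $\omega$ is nondecreasing for $x\ge0$ and equal to $x-1$ on $[\frac12,\frac32]$.

The energy of a chain of $k$ variables is
$$U(x)=\phi(x_1)+\frac12\sum_{j=2}^kx_j^2-\sum_{j=1}^{k-1}\psi(x_j)\,\omega(x_{j+1}). \tag{14}$$
The origin is a minimum with unit Hessian. The point $(1,\dots,1)$ is stationary, with Hessian $\mathrm{diag}(-1,1,\dots,1)$.

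Follow steepest descent from this point towards smaller $x_1$. At first only $x_1$ moves. All $x_j$ stay positive, since each plane $x_j=0$ is invariant. In the positive orthant, the nonzero off-diagonal entries of $-\nabla^2U$ are $\psi'(x_j)\omega'(x_{j+1})\ge0$. The equation $\ddot x=-\nabla^2U\,\dot x$ therefore preserves the inequalities $\dot x_j\le0$, as in any cooperative system [17].

The trajectory thus decreases to a stationary point in $[0,1]^k$ with $x_1<1$. On this cube $\omega\le0$, so $\partial_1U\ge\phi'(x_1)$, which forces $x_1=0$. If $x_{j-1}=0$, then $\partial_jU\ge x_j$, which forces $x_j=0$. The limit is the origin, and each variable travels a distance of exactly 1. As $U$ is even in each variable, the same holds for all $2^k$ saddle-points $(\pm1,\dots,\pm1)$.

To obtain an energy of the form (2), place a pair of atoms on each site of a periodic cubic lattice, with $N\ge2k$. Two atoms are neighbours if their sites coincide or are adjacent. For a pair with displacements $u'$ and $u''$, use the orthonormal coordinates $(u'-u'')/\sqrt2$ and $y=(u'+u'')/\sqrt2$. Let $x$ be the first component of the former.

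Cut a path through all lattice sites into $\lfloor N/2k\rfloor$ chains of $k$ pairs, and give each chain the energy (14). Give every remaining relative coordinate a unit harmonic energy. Add $\frac12|y-\tilde y|^2$ for each two adjacent sites. The constants $z,\nu,L$ of this energy depend only on $d$.

Now put one chain at any of its $2^k$ saddle-points, with all other coordinates zero. This is an event in which $2k$ atoms each travel $1/\sqrt2$, so its size is $\sqrt k$. It has $\lambda=1$. The left side of Eq. (3) is the sum of the squares of all relative coordinates and of all differences $y-\tilde y$. This is at least $\mu\|Dv\|^2$ for some $\mu>0$ depending only on $d$. There are $\lfloor N/2k\rfloor2^k\ge N2^k/(4k)$ such events, which proves Theorem 3. ∎

The strains of any two of these events differ by more than 1. For $\epsilon<1/2$, any complete list therefore needs a separate entry for each. No algorithm can improve on the dependence on $N$ and $R$ in Theorem 2, except for the constant in the exponent.

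The connection to the minimum is essential in Theorem 1. Replace the chains by independent identical double wells, one for each $x$. Put one well at its barrier and flip $j-1$ others. This gives of order $N^j$ first-order saddle-points within distance $O(\sqrt j)$ of the minimum, all satisfying the inequality (3) with the same $\mu$. Only those with $j=1$ are events.

## V. Conclusion

For finite-range interactions, all events of bounded size and fixed margin around a minimum can be found at a cost linear in the number of atoms. The worst-case number of such events, with margin over the whole sample, is $Ne^{\Theta(R^2)}$ for large $R$. This proves the linear law of Doye and Wales for that class without assuming independent subsystems. For the same class, it replaces the exponential dependence on $N$ of existing complete searches by a linear one. The guarantee requires stability only near the event, so it also holds in samples that have soft regions elsewhere.

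The result has three limits. The constants are large and grow as $\mu\to0$, and we do not claim that exhaustive enumeration is faster than random ART searches at the sizes used in practice. Events that are nearly degenerate within their own neighbourhood are not covered. Finally, the control parameter is the size of an event and not its activation energy. A bound on the total rate of the events larger than $R$ would require further information about the material.
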